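\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\HH}{H^1(\RT)}
\newcommand{\Hr}{H^1_r(\RT)}
\newcommand{\DD}{{\mathcal D}^{1,2}(\RT)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\irt}{\int_{\RT}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The Schr\"odinger-Maxwell equations\\ with a general nonlinear term:\\ a proof by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Azzollini, d'Avenia and Pomponio on positive solutions of the Schr\"odinger-Maxwell equations in $\RT$ with a Berestycki-Lions nonlinearity. The solution is a minimizer of a dilation invariant functional, and the range of charges obtained is explicit.
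\end{abstract}

\section{Introduction}

The Schr\"odinger-Maxwell, or Schr\"odinger-Poisson, system
\begin{equation}\label{SM}\tag{$\mathcal{SM}$}
\left\{
\begin{array}{ll}
-\Delta u+q\phi u=g(u)&\hbox{in }\RT,\\
-\Delta \phi=q u^2&\hbox{in }\RT,
\end{array}
\right.
\end{equation}
describes standing waves of charge $q$ in equilibrium with their own electrostatic field (see \cite{BF}). For the model case $g(u)=-u+|u|^{p-1}u$ we refer to \cite{DM,Ru}. Here $g$ is only required to satisfy the conditions of Berestycki and Lions \cite{BL}:
\begin{itemize}
\item[({\bf g1})] $g\in C(\R,\R)$;
\item[({\bf g2})] $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s=-m<0$;
\item[({\bf g3})] $-\infty\le\limsup_{s\to+\infty}g(s)/s^5\le0$;
\item[({\bf g4})] $G(\zeta):=\int_0^\zeta g(s)\,ds>0$ for some $\zeta>0$.
\end{itemize}

Our purpose is to give an elementary proof of the following result of Azzollini, d'Avenia and Pomponio \cite[Theorem 1.1]{ADP}.

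\begin{theorem}\label{main}
Assume {\rm({\bf g1-4})}. There is $q_0>0$ such that, for every $0<q<q_0$, system \eqref{SM} has a radial solution $(u,\phi)\in\HH\times\DD$ with $u>0$ and $\phi>0$.
\end{theorem}

We add two comments on the statement:
\begin{itemize}
\item some restriction on $q$ is necessary, since in the model case with $1<p\le2$ there is no nontrivial solution for large $q$ (see \cite{Ru});
\item our proof gives the value
\begin{equation}\label{eq:q0}
q_0^2=\frac1{10}\irt|\nabla U|^2\,\Big/\irt\irt\frac{U^2(x)U^2(y)}{4\pi|x-y|}\,dx\,dy,
\end{equation}
where $U$ is a solution of $-\Delta U=g(U)$ obtained by the minimization of \cite{BL} (see Remark \ref{re:q0}). We do not claim that this value is optimal.
\end{itemize}

The proof in \cite{ADP} cuts off the nonlocal term, applies the monotonicity trick \cite{J} to a family of mountain pass problems, and removes the cut-off by means of a Pohozaev identity. In \cite{ADP2}, where multiple solutions are found, the monotonicity trick is replaced by the augmented functional of \cite{HIT}. Jeong and Seok \cite{JS} treat the system through a perturbation theory for functionals with mountain pass geometry. Zhang, do \'O and Squassina \cite{ZDS}, who allow critical growth, use a local deformation near the compact set of radial ground states of the limit equation. In each of these approaches one has to construct bounded Palais-Smale sequences and then pass to the limit in them.

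The argument below uses no Palais-Smale sequence, deformation, cut-off of the functional or Pohozaev identity. Along the dilations $u(\cdot/t)$ of a given function, the action is a polynomial in $t$. Its maximum over a suitable bounded interval has the form
\[
E(u)\,\psi\big(q^2R(u)\big),
\]
where $E$ and $R$ are explicit dilation invariant quotients and $\psi$ is a fixed increasing function. This product attains its infimum for every $q$, by lower semicontinuity, and a minimizer $u$ gives a solution as soon as $q^2R(u)<1$. That inequality requires no estimate: if $z$ minimizes $E$ alone, then $u$ cannot improve on $z$ in the first factor, so that $R(u)\le R(z)$.

Several ingredients are classical. Minimizing $E$ is the constrained problem of Coleman, Glaser and Martin \cite{CGM} and of Berestycki and Lions \cite{BL}, and Section \ref{fun} adapts the preliminary steps of \cite{BL}. Maximizing along dilations and then minimizing is the idea behind the use of the Pohozaev manifold \cite{Sh,JT}; Ruiz \cite{Ru} applied it to \eqref{SM}, with another scaling, in the model case with $2<p<5$. Selecting one of two critical points on each fibre is familiar from the Nehari method, see \cite{T} and, for a system close to ours, \cite{SS}. What we have not found in the literature is the factorization above and the comparison of minimizers which it allows.

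Section \ref{fun} contains the variational framework and a compactness lemma. In Section \ref{red} we minimize the reduced functional and prove Theorem \ref{main}.

\vspace{0.3cm}
\begin{center}
{\bf NOTATION}
\end{center}
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\RT)$ and $\|\cdot\|$ that of $\HH$;
\item $\Hr$ is the subspace of radial functions in $\HH$;
\item $\DD=\{u\in L^6(\RT)\mid\nabla u\in L^2(\RT)\}$;
\item $u_t=u(\cdot/t)$ for $t>0$, and $s^+=\max\{s,0\}$;
\item $C$ and $C_\eps$ are positive constants which may change from line to line.
\end{itemize}

\section{Functional setting}\label{fun}

We may assume that $g(\zeta)>0$ in ({\bf g4}): by the mean value theorem, the derivative $2G^+g$ of $(G^+)^2$ is positive at some point of $]0,\zeta[$, which we take as the new $\zeta$. Let $s_0\in\,]\zeta,+\infty]$ be the first zero of $g$ after $\zeta$, with $s_0=+\infty$ if there is none, and put
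\[
\tilde g(s)=\left\{
\begin{array}{ll}
-ms&\hbox{if }s<0,\\
g(s)&\hbox{if }0\le s<s_0,\\
0&\hbox{if }s\ge s_0,
\end{array}
\right.
\qquad\tilde G(s)=\int_0^s\tilde g.
\]
The function $\tilde g$ is continuous and is nonnegative on $[\zeta,+\infty[$, so ({\bf g3}) gives $\tilde g(s)/s^5\to0$ as $|s|\to\infty$. By ({\bf g2}), $\tilde g(s)/s$ is bounded and $\tilde G(s)\le-ms^2/4$ near $0$. Hence, for every $\eps>0$ and $s\in\R$,
\begin{align}
&|\tilde g(s)|\le C(|s|+|s|^5),&&\tilde g(s)\ge-Cs\quad\hbox{if }s\ge0,\label{eq:g}\\
&\tilde G(s)\le-\frac m4s^2+Cs^6,&&\tilde G(s)\le C_\eps s^4+\eps s^6.\label{eq:G}
\end{align}

For $u\in\HH$ let $w_u=(4\pi|x|)^{-1}*u^2$. Since $u^2\in L^{6/5}(\RT)$, this Newtonian potential belongs to $\DD$ and solves $-\Delta w_u=u^2$. It is positive if $u\neq0$, and radial if $u$ is. We define
\[
A(u)=\irt|\nabla u|^2,\qquad D(u)=\irt w_uu^2,\qquad V(u)=\irt\tilde G(u).
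\]
As $|x|^{-1}\in L^2+L^\infty$, we have
\[
\big\||x|^{-1}*(uv)\big\|_\infty\le C(\|uv\|_2+\|uv\|_1)\le C\|u\|\,\|v\|.
\]
Thus $w_u$ is bounded, and $D$ is the diagonal of a bounded $4$-linear form on $\HH$. In particular $D$ is of class $C^1$, with $D'(u)v=4\irt w_uuv$. By \eqref{eq:g}, $V$ is of class $C^1$ too. So, for $q\ge0$,
\[
I_q(u)=\frac12A(u)+\frac{q^2}4D(u)-V(u)
\]
is a $C^1$ functional on $\HH$. A change of variables gives
\begin{equation}\label{eq:scal}
A(u_t)=tA(u),\qquad D(u_t)=t^5D(u),\qquad V(u_t)=t^3V(u).
\end{equation}

\begin{lemma}\label{le:pos}
If $u\ne0$ is a critical point of the restriction of $I_q$ to $\Hr$, then $u>0$ and $(u,qw_u)$ solves \eqref{SM}.
\end{lemma}

\begin{proof}
Since $I_q$ is $O(3)$-invariant, its gradient in $\HH$ at $u$ is radial. It is also orthogonal to $\Hr$, so it vanishes:
\[
-\Delta u+q^2w_uu=\tilde g(u).
\]
Testing with $\min\{u,0\}$ gives $u\ge0$. If $s_0<+\infty$, testing with $(u-s_0)^+$ gives $u\le s_0$. Hence $\tilde g(u)=g(u)$. Finally, by \eqref{eq:g} and the boundedness of $w_u$, we have $-\Delta u+Cu\ge0$. By the strong maximum principle \cite[Theorem 8.19]{GT}, a nonnegative, nonzero $H^1$ solution of this inequality is bounded away from zero on every ball.
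\end{proof}

We shall work in the open, dilation invariant set
\[
\OO=\{u\in\Hr\mid V(u)>0\}.
\]
It is not empty: for $v(x)=\zeta\min\{1,(r+1-|x|)^+\}$ and $r$ large, we have $V(v)\ge\frac{4\pi}3G(\zeta)r^3-Cr^2>0$.

\begin{lemma}\label{le:comp}
Let $(u_n)_n\subset\OO$, with $V(u_n)=1$ and $A(u_n)$ bounded. Then there is $u\in\OO$ such that, along a subsequence,
\[
A(u)\le\liminf_nA(u_n),\qquad D(u)\le\liminf_nD(u_n),\qquad V(u)\ge1.
\]
\end{lemma}

\begin{proof}
By Sobolev's inequality, $M=\sup_n\|u_n\|_6^6$ is finite, and \eqref{eq:G} gives $\frac m4\|u_n\|_2^2\le CM$. So $(u_n)_n$ is bounded in $\Hr$, which is compactly embedded in $L^4(\RT)$ by Strauss' theorem \cite{St}. Along a subsequence, $u_n\to u$ weakly in $\Hr$, strongly in $L^4(\RT)$ and almost everywhere. The first inequality follows from weak convergence, and the second from Fatou's lemma on $\RT\times\RT$. Fatou's lemma, applied to $C_\eps u_n^4+\eps u_n^6-\tilde G(u_n)\ge0$, also gives
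\[
C_\eps\|u\|_4^4-V(u)\le C_\eps\|u\|_4^4+\eps M-1.
\]
Thus $V(u)\ge1-\eps M$ for every $\eps>0$.
\end{proof}

\section{The reduced functional}\label{red}

For $u\in\OO$ we introduce the positive quantities
\[
\ell(u)=\sqrt{\frac{A(u)}{3V(u)}},\qquad E(u)=\sqrt{\frac{A(u)^3}{12V(u)}},\qquad R(u)=\frac{5A(u)D(u)}{18V(u)^2}.
\]
By \eqref{eq:scal}, $E$ and $R$ are dilation invariant, $\ell(u_t)=\ell(u)/t$, and
\begin{equation}\label{eq:fibre}
I_q\big(u_{s\ell(u)}\big)=E(u)\,P\big(q^2R(u),s\big),\qquad\hbox{where }P(y,s)=s-\frac23s^3+\frac y5s^5.
\end{equation}
For $y\ge0$ let
\[
\psi(y)=\max_{0\le s\le1}P(y,s).
\]
The function $\psi$ is continuous and positive. It is strictly increasing, because the maximum is never attained at $s=0$. The reduced functional is
\begin{equation}\label{eq:Phi}
\Phi_q(u)=\max_{0<t\le\ell(u)}I_q(u_t)=E(u)\,\psi\big(q^2R(u)\big),\qquad u\in\OO.
\end{equation}
It is dilation invariant as well.

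\begin{lemma}\label{le:min}
For every $q\ge0$, $\Phi_q$ attains its infimum on $\OO$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(u_n)_n$, dilated so that $V(u_n)=1$. Since $\Phi_q\ge\psi(0)E$, the sequence $A(u_n)$ is bounded. Let $u$ be given by Lemma \ref{le:comp}. By \eqref{eq:Phi}, $\Phi_q$ is a continuous function of $(A,D,V)$, nondecreasing in $A$ and $D$ and nonincreasing in $V$. Hence $\Phi_q(u)\le\liminf_n\Phi_q(u_n)$.
\end{proof}

\begin{lemma}\label{le:crit}
If $u$ minimizes $\Phi_q$ on $\OO$ and $q^2R(u)<1$, then a dilation of $u$ is a critical point of the restriction of $I_q$ to $\Hr$.
\end{lemma}

\begin{proof}
For $0\le y<1$,
\[
\partial_sP(y,s)=1-2s^2+ys^4=\big(1-(1+\sqrt{1-y})s^2\big)\big(1-(1-\sqrt{1-y})s^2\big),
\]
and the last factor is positive for $s\in[0,1]$. So $\psi(y)$ is attained at the interior point $\sigma(y)=(1+\sqrt{1-y})^{-1/2}$. On the open set $\{v\in\OO\mid q^2R(v)<1\}$ consider the $C^1$ functions
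\[
\tau(v)=\sigma\big(q^2R(v)\big)\,\ell(v),\qquad H(v,t)=\frac t2A(v)+\frac{q^2t^5}4D(v)-t^3V(v).
\]
Since $H(v,t)=I_q(v_t)$, formulas \eqref{eq:fibre} and \eqref{eq:Phi} show that on this set
\[
\Phi_q(v)=H(v,\tau(v)),\qquad\partial_tH(v,\tau(v))=0.
\]
As $\tau(u_t)=\tau(u)/t$, after a dilation of the minimizer $u$ we have $\tau(u)=1$. Then, by the chain rule in $\Hr$,
\[
0=\Phi_q'(u)=\partial_vH(u,1)+\partial_tH(u,1)\,\tau'(u)=I_q'(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{le:min} with $q=0$, there is a minimizer $z$ of $E$ on $\OO$. Set $q_0=R(z)^{-1/2}$. Given $0<q<q_0$, let $u$ be a minimizer of $\Phi_q$. Then
\[
E(z)\,\psi\big(q^2R(u)\big)\le E(u)\,\psi\big(q^2R(u)\big)\le E(z)\,\psi\big(q^2R(z)\big).
\]
Since $\psi$ is strictly increasing, $q^2R(u)\le q^2R(z)<1$. By Lemmas \ref{le:crit} and \ref{le:pos}, a dilation $\bar u$ of $u$ is positive and $(\bar u,qw_{\bar u})$ is the required solution.
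\end{proof}

\begin{remark}\label{re:q0}
Lemmas \ref{le:crit} and \ref{le:pos} with $q=0$ show that $U=z_{\tau(z)}$ is a positive radial solution of $-\Delta U=g(U)$. The equality $\tau(U)=1$ reads $A(U)=6V(U)$. Therefore $R(z)=R(U)=10D(U)/A(U)$, which is \eqref{eq:q0}.
\end{remark}

\end{document}
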